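\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\A}{{\mathcal A}}
\newcommand{\I}{{\mathcal I}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\Z}{{\mathcal Z}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\SheafEnd}{{\mathcal E}nd}
\newcommand{\SheafExt}{{\mathcal E}xt}

\begin{document}
\title[A short construction of Markman's twisted sheaf]
{A short construction of Markman's twisted sheaf on the square of a manifold of $K3^{[n]}$-type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
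Let $X$ be a manifold of $K3^{[n]}$-type, $n\geq 2$. Markman proved that $X\times X$ carries a reflexive twisted sheaf of rank $2n-2$, locally free off the diagonal, whose characteristic classes $\kappa_i$, $2\leq i\leq 2n-1$, are parallel transports of those of a relative extension sheaf on the square of a Hilbert scheme. We give a short proof, which takes place on the complement of the diagonal. It requires no information about the monodromy group or the singularities of the sheaf, and no stability theory for twisted sheaves.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{The main result}
A compact K\"ahler manifold is {\em irreducible holomorphic symplectic} if it is simply connected and its holomorphic two-forms are the multiples of one symplectic form. The Hilbert scheme, or Douady space, $S^{[n]}$ of $n$ points on a $K3$ surface $S$ is an example \cite{Be}, and its K\"ahler deformations are the manifolds of {\em $K3^{[n]}$-type}. A {\em parallel transport operator} is an isomorphism between the cohomology rings of two such manifolds, obtained by following paths in finitely many smooth families of them. Throughout, $n\geq 2$ and $r:=2n-2$.

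Write $\I$ for the ideal sheaf of the universal subscheme $\Z\subset S\times S^{[n]}$, and $\pi_{ij}$ for the projections of $S^{[n]}\times S\times S^{[n]}$ to pairs of factors. The sheaf
\[
E:=\SheafExt^1_{\pi_{13}}(\pi_{12}^*\I,\pi_{23}^*\I)
\]
on $S^{[n]}\times S^{[n]}$ has rank $r$. Let $\kappa_i(E)$ be the part of degree $2i$ of the class $\kappa(E):=ch(E)\exp(-c_1(E)/r)$. The definition of $\kappa$ extends to twisted sheaves (Section \ref{sec-twisted}). Our purpose is to give a short proof of the following theorem of Markman.

\begin{thm}\label{thm-main}
Let $X$ be of $K3^{[n]}$-type and let $g:H^*(S^{[n]},\QQ)\to H^*(X,\QQ)$ be any parallel transport operator. Then $X\times X$ carries a reflexive twisted coherent sheaf $F$ of rank $2n-2$, locally free off the diagonal, with
\[
\kappa_i(F)=(g\otimes g)\,\kappa_i(E), \qquad 2\leq i\leq 2n-1.
\]
\end{thm}

The right hand side is the class called $\kappa_i(X\times X)$ in \cite{M1}, so the statement for any one $g$ is \cite[Theorem 1.4]{M1}. That notation reflects Markman's result that the class is independent of $g$, up to a sign for odd $i$. The other sign is realized by the dual of $F$. As we treat every $g$, we neither use nor reprove this independence.

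The theorem is proved in Section \ref{sec-proof}, as follows. Off the diagonal, $E$ is a vector bundle $V$. We compute one K\"unneth component of $\kappa_2(V)$ and read off the others by restricting to the diagonal. The answer involves only $c_2$ and the Beauville-Bogomolov form, so it remains a Hodge class under all deformations. When $\Pic(S)=0$, we show that $V$ is slope-stable by pulling it back to an open subset of $S^{2n}$, which contains no divisors. These two facts allow us to vary the holomorphic structure of the fixed smooth bundle of algebras $\SheafEnd(V)$ along a chain of twistor deformations ending at $X$. A twisted sheaf is formed only at the end.

The use of twistor deformations is the strategy of \cite{M1}, based on Verbitsky's work \cite{V1,V2}. The deep results we quote are the theorems of Yau, Siu, and Bando-Siu, and the existence of twistor paths. All four are also used in \cite{M1}. The simplifications are the following.
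\begin{enumerate}
\item
In \cite[Sec. 3]{M1} the Hodge property of $\kappa_2$ is derived from the determination of the monodromy group and of its action on the universal sheaf. Lemma \ref{lem-kappa-2} replaces this. It also gives the formula \cite[(1.3)]{M1} for the Beauville-Bogomolov class, which Markman obtains from a related computation of $c_2$ of the tangent bundle.
\item
In \cite{M1} stability is obtained by deforming $S^{[n]}$ to a moduli space of sheaves of higher rank and computing the order of a Brauer class. A polystability theorem for twisted sheaves is then needed. Markman later proved the stability of $E$ itself, first when $\Pic(S)=0$ \cite{M2} and then in general \cite{M3}. Both proofs analyze a bundle on the exceptional divisor of the blown-up diagonal, and depend on the description of the singularities of $E$ in \cite[Sec. 4]{M1}. The recent paper \cite{GZ} takes the same route. Our Proposition \ref{prop-stable} is \cite[Theorem 1.1(1)]{M2}. We borrow from that paper the sequence (\ref{eq-sequence}), and the idea of combining the absence of divisors with the irreducibility of the standard representation of $\mathfrak S_n$. We apply this idea directly on $S^{2n}$, which removes the blow-up.
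\item
Proposition \ref{prop-twistor} takes the place of the theory of hyperholomorphic reflexive sheaves in \cite[Sec. 6]{M1}. It is a version of \cite[Theorem 3.19]{V2}, and we prove it by Verbitsky's curvature comparison together with a standard cut-off argument. Its iteration along a twistor path follows \cite[Theorem 10.8]{V2}.
\end{enumerate}
No result of \cite{M1,M2,M3} is used in the proofs below.

\subsection{Notation}
For $X$ of $K3^{[n]}$-type, let $\pi_1,\pi_2:X\times X\to X$ be the projections, $\Delta$ the diagonal, and $\iota:U\to X\times X$ the inclusion of its complement. The real codimension of $\Delta$ is $4n\geq 8$. For every open $B\subset X\times X$ and any constant coefficients, the Thom isomorphism shows that restriction is an isomorphism
\begin{equation}\label{eq-thom}
H^k(B)\cong H^k(B\cap U), \qquad k\leq 4n-2.
\end{equation}
In these degrees we regard characteristic classes of bundles on $U$ as classes on $X\times X$.

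By Siu's theorem \cite[Main Theorem]{Si}, a holomorphic vector bundle on the complement of an analytic subset of codimension $\geq 3$ in a complex manifold has a coherent reflexive direct image. We call a holomorphic vector bundle $P$ on $U$ {\em stable}, or {\em polystable}, if $\iota_*P$ is slope-stable, or slope-polystable, for the K\"ahler class on $X\times X$ under consideration.

\section{Twisted sheaves and bundles of matrix algebras}
\label{sec-twisted}

In this section we reduce the construction of $F$ to that of a bundle of algebras on $U$.

A {\em twisted coherent sheaf} $F$ is given by coherent sheaves $F_\alpha$ on the members $B_\alpha$ of an open covering and isomorphisms $\phi_{\alpha\beta}=\phi_{\beta\alpha}^{-1}$ on the overlaps, with $\phi_{\alpha\alpha}=id$, such that the products $\phi_{\alpha\beta}\phi_{\beta\gamma}\phi_{\gamma\alpha}$ are multiplication by a $2$-cocycle of $\OO^*$. If $F$ has rank $r$, the derived tensor product $F^{\otimes r}\otimes\det(F)^{-1}$ is untwisted. Following \cite[Sec. 2.2]{M1}, $\kappa(F)$ is the $r$-th root of its Chern character with constant term $r$. For untwisted $F$ this is $ch(F)\exp(-c_1(F)/r)$.

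The class $\kappa$ commutes with restriction to open sets. Where $F$ is locally free, $\SheafEnd(F)$ is a bundle of $r\times r$ matrix algebras, or equivalently a principal $PGL_r$-bundle, and $F^{\otimes r}\otimes\det(F)^{-1}$ is the vector bundle associated to the representation $(\CC^r)^{\otimes r}\otimes\det^{-1}$ of $PGL_r$. On that locus, therefore, {\em $\kappa(F)$ depends only on the smooth bundle of algebras underlying $\SheafEnd(F)$.}

\begin{lem}\label{lem-twisted}
Every holomorphic bundle $\A$ of $r\times r$ matrix algebras on $U$ is isomorphic to $\SheafEnd(F)|_U$, for some reflexive twisted coherent sheaf $F$ of rank $r$ on $X\times X$ which is locally free on $U$.
\end{lem}

\begin{proof}
Cover $X\times X$ by open sets $B_\alpha$ whose non-empty finite intersections are contractible. For each such intersection $B$, the set $B\cap U$ is connected and $H^1(B\cap U,\mu_r)=H^2(B\cap U,\mu_r)=0$, by (\ref{eq-thom}). Here $\mu_r$ is the kernel of $SL_r\to PGL_r$.

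The vanishing of $H^2$ gives holomorphic vector bundles $P_\alpha$ on $B_\alpha\cap U$, with structure group $SL_r$, and isomorphisms $\SheafEnd(P_\alpha)\cong\A|_{B_\alpha\cap U}$. On an overlap, the local $SL_r$-isomorphisms $P_\beta\to P_\alpha$ inducing the identity of $\A$ form a $\mu_r$-torsor. It has a section $\phi_{\alpha\beta}$, by the vanishing of $H^1$, and we arrange that $\phi_{\alpha\alpha}=id$ and $\phi_{\beta\alpha}=\phi_{\alpha\beta}^{-1}$. The triple products are constants in $\mu_r$ and form a cocycle. The sheaves $F_\alpha:=\iota_*P_\alpha$ are coherent and reflexive, by Siu's theorem. Together with the maps $\iota_*\phi_{\alpha\beta}$ they define $F$.
\end{proof}

\section{A stable bundle off the diagonal of $S^{[n]}\times S^{[n]}$}

In this section $X=S^{[n]}$ and $V:=E|_U$. We describe the fibers of $V$ in Subsection \ref{sec-V}, compute $\kappa_2(V)$ in Subsection \ref{sec-kappa-2}, and prove stability in Subsection \ref{sec-stability}.

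\subsection{The bundle $V$}\label{sec-V}
Let $(Z,W)\in U$. Every homomorphism $\I_Z\to\OO_S$ is a multiple of the inclusion, and $Z\neq W$, so $\Hom(\I_Z,\I_W)=0$. By Serre duality $\Ext^2(\I_Z,\I_W)=0$ as well, and $\chi(\I_Z,\I_W)=-r$. The base change theorem \cite{BPS} shows that $V$ is a vector bundle of rank $r$ with fibers $\Ext^1(\I_Z,\I_W)$, and that the other relative extension sheaves vanish on $U$.

For the same reason, the bundles $V$ fit into a single vector bundle when $S$ varies in a smooth family. By (\ref{eq-thom}), the classes $\kappa_i(E)=\kappa_i(V)$, $i\leq 2n-1$, are thus parallel in such a family. All $K3$ surfaces are deformation equivalent, so {\em we are free to choose $S$} in proving Theorem \ref{thm-main}, and likewise in proving Lemma \ref{lem-kappa-2} below.

Let $A$ be the vector bundle of rank $n-1$ on $X$ with fibers $A_W=H^0(\OO_W)/\CC$. Recall that $c_1(A)=-\delta$, where $2\delta$ is the class of the divisor of non-reduced subschemes. We have $\Ext^1(\OO_S,\I_W)=A_W$, and $\Ext^1(\I_Z,\OO_S)=A_Z^*$ by Serre duality. The inclusions of $\I_Z$ and $\I_W$ in $\OO_S$ thus induce homomorphisms of bundles on $U$
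\begin{equation}\label{eq-sequence}
0\longrightarrow \pi_2^*A\stackrel{a}{\longrightarrow} V\stackrel{b}{\longrightarrow}\pi_1^*A^*\longrightarrow 0.
\end{equation}
Let $U_0\subset U$ be the set of disjoint pairs $(Z,W)$. Its complement in $X\times X$ has codimension $2$.

\begin{lem}\label{lem-sequence}
The sequence (\ref{eq-sequence}) is exact over $U_0$. If $(Z,W)\in U$, and $W$ is reduced and meets $Z$, then $a$ is not injective on the fiber over $(Z,W)$.
\end{lem}

\begin{proof}
Applying $\Hom(\I_Z,\bullet)$ to $0\to\I_W\to\OO_S\to\OO_W\to 0$ gives the exact sequence
\[
0\to\CC\to\Hom(\I_Z,\OO_W)\stackrel{\partial}{\to}\Ext^1(\I_Z,\I_W)\stackrel{b}{\to}A_Z^*\to\Ext^1(\I_Z,\OO_W).
\]
The map $a$ is induced by $\partial\circ res$, where $res:\Hom(\OO_S,\OO_W)\to\Hom(\I_Z,\OO_W)$ is restriction. If $Z$ and $W$ are disjoint, then $res$ is bijective and the last group vanishes. If $W$ is reduced and $p\in Z\cap W$, then the characteristic function of $p$ is a non-constant function on $W$ in the kernel of $res$.
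\end{proof}

\subsection{The Hodge class $\kappa_2(V)$}\label{sec-kappa-2}
Let $Y$ be any manifold of $K3^{[n]}$-type and $q$ its Beauville-Bogomolov form \cite{Be}. The inverse of $q$ is a class $Q\in H^2(Y)\otimes H^2(Y)\subset H^4(Y\times Y,\QQ)$. Let $q^{-1}\in H^4(Y,\QQ)$ be its restriction to the diagonal, and set
\[
\gamma_Y:=\tfrac12(\pi_1^*+\pi_2^*)\left(q^{-1}-c_2(TY)\right)-Q.
\]
The form $q$ is compatible with the Hodge structure, and both $q$ and $c_2(TY)$ are deformation invariant. Hence $\gamma_Y$ has type $(2,2)$, and parallel transport from $Y$ to $Y'$ carries $\gamma_Y$ to $\gamma_{Y'}$.

\begin{lem}\label{lem-kappa-2}
$\kappa_2(V)=\gamma_X$.
\end{lem}

\begin{proof}
We may take $S$ projective. The $K$-theory class $y:=-\pi_{13!}(\pi_{12}^*\I^\vee\otimes\pi_{23}^*\I)$, where $\vee$ is the derived dual, restricts to $[V]$ on $U$. So
\[
\kappa_2(V)=\kappa_2(y)=ch_2(y)-c_1(y)^2/2r.
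\]
Substituting $[\I]=1-[\OO_\Z]$ and using Serre duality and $\chi(\OO_S)=2$, we get
\[
y=\pi_1^*[A^*]+\pi_2^*[A]-z, \qquad z:=\pi_{13!}(\pi_{12}^*\OO_\Z^\vee\otimes\pi_{23}^*\OO_\Z).
\]
As $\Z$ has codimension $2$, Grothendieck-Riemann-Roch gives $ch_0(z)=ch_1(z)=0$ and $ch_2(z)=\pi_{13*}(\pi_{12}^*[\Z]\cup\pi_{23}^*[\Z])$. Therefore
\begin{equation}\label{eq-kappa-2}
\kappa_2(y)=(\pi_1^*+\pi_2^*)\,ch_2(A)-ch_2(z)-(\pi_1^*\delta-\pi_2^*\delta)^2/2r.
\end{equation}

The correspondence $[\Z]$ induces an isometry $\lambda$ of $H^2(S)$ onto $\delta^\perp\subset H^2(X)$, and $q(\delta,\delta)=-r$ \cite[Secs. 6 and 9]{Be}. If $\{e_j\}$ is an orthonormal basis of $H^2(S,\CC)$, the component of (\ref{eq-kappa-2}) in $H^2(X)\otimes H^2(X)$ is thus
\[
-\sum_j\lambda(e_j)\otimes\lambda(e_j)+\frac{\delta\otimes\delta}{r}=-Q.
\]
The class (\ref{eq-kappa-2}) is symmetric in the two factors, and $H^1(X)=0$. Hence $\kappa_2(y)=\pi_1^*u+\pi_2^*u-Q$, for some $u\in H^4(X,\QQ)$.

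To find $u$, restrict to the diagonal. The groups $\Ext^i(\I_Z,\I_Z)$, $i=0,1,2$, form the bundles $\OO_X$, $TX$, $\OO_X$ \cite{Mu}. So $y$ restricts to $[TX]-2$, and $2u-q^{-1}=ch_2(TX)=-c_2(TX)$.
\end{proof}

\subsection{Slope-stability}\label{sec-stability}

\begin{prop}\label{prop-stable}
If $\Pic(S)=0$, then $V$ is stable for every K\"ahler class on $X\times X$.
\end{prop}

\begin{proof}
Let $R\subset S^n\times S^n$ be the open set of orderings of pairs of reduced subschemes $Z\neq W$, and let $f:R\to U$ be the map forgetting the orderings. It is a local isomorphism. Note that $Z$ and $W$ are allowed to meet. The compact K\"ahler manifold $S^{2n}$ has trivial Picard group, so it contains no divisor. The complement of $R$ has codimension $2$, so $R$ contains no divisor either, by the Remmert-Stein theorem. Consequently, {\em every meromorphic section of a vector bundle on $R$ is holomorphic}. By Hartogs' theorem, every meromorphic function on $R$ is then constant.

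We claim that a non-zero coherent subsheaf $H$ of $\pi_2^*A|_U$, or of $\pi_1^*A^*|_U$, has rank $n-1$. Either bundle pulls back to a trivial bundle on $R$, whose fiber is the standard $(n-1)$-dimensional representation of the corresponding factor of $\mathfrak S_n\times\mathfrak S_n$. The ratios of the Pl\"ucker coordinates of $f^*H$ are meromorphic functions on $R$, so the generic fiber of $f^*H$ is a constant subspace. This subspace is invariant, since $H$ is defined on $U$. The representation is irreducible, and the claim follows.

Let $G\subset\iota_*V$ be a saturated subsheaf with $0<\rank(G)<r$. By Lemma \ref{lem-sequence},
\[
\rank(G)=\rank(a^{-1}G)+\rank(bG).
\]
By the claim, one of the summands is $0$ and the other is $n-1$.

Suppose that $a^{-1}G=0$. Then $\pi_2^*A\oplus G\to V$ is generically an isomorphism, and projection along $G$ is a meromorphic left inverse of $a$. Its pullback to $R$ is holomorphic, so $a$ is injective on every fiber over $f(R)$. This contradicts Lemma \ref{lem-sequence}, since for $n\geq 2$ there are distinct reduced subschemes $Z$ and $W$ which meet.

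Thus $G$ agrees generically with the image of $a$. Both are saturated over $U_0$, so they agree over $U_0$. It follows that $c_1(G)=-\pi_2^*\delta$ and $c_1(\iota_*V/G)=\pi_1^*\delta$. Since $2\delta$ is the class of a non-zero effective divisor, $G$ has negative degree and $\iota_*V/G$ has positive degree. The slope of $G$ is therefore smaller than that of $\iota_*V$.
\end{proof}

\section{Hyperholomorphic bundles}

Let $X$ now be any manifold of $K3^{[n]}$-type. Set $M:=X\times X$ and $N:=\dim_\CC M=4n$. Subsection \ref{sec-metrics} contains the analytic input, which is applied to one twistor deformation in Subsection \ref{sec-twistor}. Twistor paths are recalled in Subsection \ref{sec-paths}.

\subsection{Admissible metrics}\label{sec-metrics}
Fix a K\"ahler metric on $M$. We call a Hermitian metric on a holomorphic vector bundle on $U$ {\em admissible} if it is Hermite-Einstein and its curvature $\Theta$ is square integrable. Duals and tensor products of admissible metrics are admissible.

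\begin{thm}[Bando-Siu {\cite[Theorems 2 and 3, Proposition 3]{BS}}]\label{thm-BS}
A holomorphic vector bundle $P$ on $U$ is polystable if and only if it has an admissible metric. If $c_1(P)=0$, then the curvature of such a metric is pointwise orthogonal to the K\"ahler form, and every holomorphic section of $P$ is parallel.
\end{thm}

The next lemma shows that square integrable curvature suffices for the Chern-Weil formula.

\begin{lem}\label{lem-chern-weil}
Let $\tau$ be a smooth closed integrable $4$-form on $U$, whose class is the restriction of $c\in H^4(M,\CC)$. Then $\int_U\tau\wedge\beta=\int_M c\cup[\beta]$, for every smooth closed form $\beta$ of degree $2N-4$ on $M$.
\end{lem}

\begin{proof}
The degree $8n-4$ of $\beta$ exceeds the real dimension $4n$ of $\Delta$, so $\beta$ pulls back to zero on $\Delta$. Let $\rho$ be the distance to $\Delta$. The homotopy formula for the radial contraction of a tubular neighborhood gives $\beta=d\eta$ near $\Delta$, with $|\eta|=O(\rho)$. Choose a smooth function $\chi$ equal to $1$ near $0$ and to $0$ on $[1,\infty)$. For small $\epsilon>0$ set
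\[
\beta_\epsilon:=\beta-d\left(\chi(\rho/\epsilon)\,\eta\right).
\]
This form is cohomologous to $\beta$ and has compact support in $U$, so $\int_U\tau\wedge\beta_\epsilon=\int_Mc\cup[\beta]$. The forms $\beta_\epsilon$ are uniformly bounded, because $|\eta|=O(\rho)$, and they converge to $\beta$ pointwise on $U$ as $\epsilon\to 0$. The lemma follows by dominated convergence.
\end{proof}

\subsection{Twistor deformations of bundles of algebras}\label{sec-twistor}
Let $\omega$ be a K\"ahler class on $X$ and $I$ the complex structure of $X$. By Yau's theorem, $\omega$ determines a hyperk\"ahler metric, with complex structures $I$, $J$, $K=IJ$ \cite{Be}. Each $L$ in the unit sphere of their span gives a manifold $X_L$, called a {\em twistor deformation} of $X$. These form a smooth family over the sphere, so the identity of the underlying smooth manifold induces parallel transport operators between them. In turn, $X$ is a twistor deformation of $X_L$.

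Give $M$ the product metric. Let $\omega_L$ be its K\"ahler form for the complex structure of $X_L\times X_L$, and let $U_L$ be $U$ with this complex structure.

\begin{prop}\label{prop-twistor}
Let $\A$ be a holomorphic bundle of matrix algebras on $U_I$, which is $\omega_I$-polystable as a vector bundle. Assume that $ch_2(\A)$ has type $(2,2)$ on $X_L\times X_L$, for every $L$. Then, for every $L$, the underlying smooth bundle of algebras has a holomorphic structure over $U_L$, for which it is $\omega_L$-polystable as a vector bundle.
\end{prop}

\begin{proof}
The trace form makes $\A$ self-dual, so its rational first Chern class vanishes. Choose an admissible metric on $\A$, with Chern connection $\nabla$ and curvature $\Theta$. Then $\Theta$ is pointwise orthogonal to $\omega_I$, by Theorem \ref{thm-BS}. It is also orthogonal to $\omega_J$ and $\omega_K$, which have type $(2,0)+(0,2)$ for $I$. Hence $\Theta$ is primitive for every $\omega_L$.

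Let $\Theta_L'$ be the component of $\Theta$ of type $(2,0)+(0,2)$ for $L$. Multiplication by $\omega_L^{N-2}/(N-2)!$ is the Hodge star on two-forms of that type, and minus the Hodge star on primitive $(1,1)$-forms. As $\Theta$ is skew-Hermitian, we get
\[
\tr(\Theta\wedge\Theta)\wedge\frac{\omega_L^{N-2}}{(N-2)!}=\left(|\Theta|^2-2|\Theta_L'|^2\right)vol.
\]
The volume form does not depend on $L$. Integrating over $U$ and applying Lemma \ref{lem-chern-weil} yields
\begin{equation}\label{eq-energy}
\|\Theta\|^2-2\|\Theta_L'\|^2=-\frac{8\pi^2}{(N-2)!}\int_M ch_2(\A)\cup[\omega_L]^{N-2}.
\end{equation}

The right hand side is the same for $L$ as for $I$. Indeed, after rotating $J$ and $K$ we may assume that $L$ lies in the span of $I$ and $J$. For real $t$, multiplication by $e^{\sqrt{-1}(j-k)t}$ on $H^{j,k}(X_K\times X_K)$ is a ring automorphism of $H^*(M,\CC)$. It fixes $ch_2(\A)$ and the top cohomology. For suitable $t$ it takes $[\omega_I]$ to $[\omega_L]$, since $\omega_I+\sqrt{-1}\,\omega_J$ has type $(2,0)$ for $K$.

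Now $\Theta_I'=0$, so (\ref{eq-energy}) gives $\Theta_L'=0$. The $(0,1)$-part of $\nabla$ for $L$ is therefore a holomorphic structure on $\A$ over $U_L$, with Chern connection $\nabla$. The same Hermitian metric is admissible for it, as $\Theta$ is primitive and square integrable. Polystability follows from Theorem \ref{thm-BS}.

Finally, the multiplication of $\A$ is an $I$-holomorphic section of $\A^*\otimes\A^*\otimes\A$. It is parallel, by Theorem \ref{thm-BS} applied to the induced metric, and so it is $L$-holomorphic.
\end{proof}

\subsection{Twistor paths}\label{sec-paths}
By a {\em twistor path} we mean a sequence $X_0,\dots,X_\ell$, with an identification of each $X_{k+1}$ with a twistor deformation of $X_k$. It determines a diffeomorphism $X_0\to X_\ell$, which induces a parallel transport operator.

\begin{thm}[Verbitsky {\cite[Secs. 3 and 5.2]{V1}}]\label{thm-paths}
Let $Y$ and $Y'$ be irreducible holomorphic symplectic manifolds with trivial Picard groups, and $g$ a parallel transport operator from $Y$ to $Y'$. There is a twistor path from $Y$ to $Y'$ which consists of manifolds with trivial Picard groups and induces $g$.
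\end{thm}

Verbitsky states this for two points of a connected component of the space of complex structures modulo the diffeomorphisms acting trivially on cohomology \cite[Sec. 1]{V0}. This is why $g$ can be prescribed. Prescribing $g$ is not needed for Markman's formulation of Theorem \ref{thm-main}.

Every $X$ has a twistor deformation with trivial Picard group. To see this, choose $\omega$ not $q$-orthogonal to any non-zero integral $(1,1)$-class. Every non-zero integral class in $H^2(X)$ then has a non-zero orthogonal projection to the span of the three K\"ahler classes. So it has type $(1,1)$ for at most two values of $L$, and $\Pic(X_L)=0$ for all but countably many $L$.

\section{Proof of Theorem \ref{thm-main}}\label{sec-proof}

As noted in Subsection \ref{sec-V}, we may assume that $\Pic(S)=0$. Choose twistor deformations of $S^{[n]}$ and of $X$ with trivial Picard groups, and join them using Theorem \ref{thm-paths}. We obtain a twistor path
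\[
S^{[n]}=X_0,\ X_1,\ \dots,\ X_\ell=X,
\]
which induces $g$ and has $\Pic(X_k)=0$ for $0<k<\ell$. Use the path to identify the underlying smooth manifolds, so that $g$ becomes the identity.

Let $\A$ be the smooth bundle of algebras on $U$ underlying $\SheafEnd(V)$. We have $ch(\A)=\kappa(V)\kappa(V^*)$, so
\[
ch_2(\A)=2r\kappa_2(V)=2r\gamma_{X_0},
\]
by Lemma \ref{lem-kappa-2}. This class has type $(2,2)$ on the square of every twistor deformation of every $X_k$.

We show by induction that $\A$ can be made a holomorphic bundle of algebras for the complex structure of $X_k\times X_k$, in such a way that, if $k<\ell$, it is polystable for every K\"ahler class. For $k=0$, Proposition \ref{prop-stable} and Theorem \ref{thm-BS} provide an admissible metric on $V$, for any K\"ahler metric. The induced metric on $\SheafEnd(V)$ is admissible, so $\SheafEnd(V)$ is polystable. Given the statement for $k<\ell$, Proposition \ref{prop-twistor} provides a holomorphic structure for $k+1$, polystable for one K\"ahler class. If $k+1<\ell$, then $X_{k+1}\times X_{k+1}$ has trivial Picard group. All coherent sheaves on it have degree zero, so polystability does not depend on the K\"ahler class. This completes the induction.

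Apply Lemma \ref{lem-twisted} to the holomorphic structure obtained for $k=\ell$. We get a reflexive twisted coherent sheaf $F$ of rank $2n-2$ on $X\times X$, locally free on $U$, such that $\SheafEnd(F)|_U$ and $\SheafEnd(E)|_U$ are isomorphic as smooth bundles of algebras. Hence $\kappa(F)$ and $\kappa(E)$ have the same restriction to $U$. By (\ref{eq-thom}), $\kappa_i(F)=\kappa_i(E)$ for $i\leq 2n-1$.
\hfill$\Box$

\medskip
In particular $\kappa_2(F)=\gamma_X$. Restricting to $\{x\}\times X$ gives Markman's expression for the Beauville-Bogomolov class,
\[
q^{-1}=c_2(TX)+2\kappa_2(F)|_{\{x\}\times X}.
\]

\begin{thebibliography}{BPS}

\bibitem[BS]{BS} S. Bando, Y.-T. Siu, {\em Stable sheaves and Einstein-Hermitian metrics}, in: Geometry and analysis on complex manifolds, World Scientific, 1994, 39--50.

\bibitem[BPS]{BPS} C. B\u{a}nic\u{a}, M. Putinar, G. Schumacher, {\em Variation der globalen Ext in Deformationen kompakter komplexer R\"aume}, Math. Ann. 250 (1980), 135--155.

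\bibitem[Be]{Be} A. Beauville, {\em Vari\'et\'es k\"ahleriennes dont la premi\`ere classe de Chern est nulle}, J. Differential Geom. 18 (1983), 755--782.

\bibitem[GZ]{GZ} H. Guo, R. Zhang, {\em Derived Torelli for Kuznetsov components of cubic fourfolds}, arXiv:2611.01716.

\bibitem[M1]{M1} E. Markman, {\em The Beauville-Bogomolov class as a characteristic class}, J. Algebraic Geom. 29 (2020), 199--245; arXiv:1105.3223.

\bibitem[M2]{M2} E. Markman, {\em Stability of a natural sheaf over the cartesian square of the Hilbert scheme of points on a $K3$ surface}, arXiv:1506.06191.

\bibitem[M3]{M3} E. Markman, {\em Naturality of the hyperholomorphic sheaf over the cartesian square of a manifold of $K3^{[n]}$-type}, arXiv:1608.05798.

\bibitem[Mu]{Mu} S. Mukai, {\em Symplectic structure of the moduli space of sheaves on an abelian or $K3$ surface}, Invent. Math. 77 (1984), 101--116.

\bibitem[Si]{Si} Y.-T. Siu, {\em Extending coherent analytic sheaves}, Ann. of Math. 90 (1969), 108--143.

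\bibitem[V0]{V0} M. Verbitsky, {\em Cohomology of compact hyperk\"ahler manifolds}, arXiv:alg-geom/9501001.

\bibitem[V1]{V1} M. Verbitsky, {\em Cohomology of compact hyperk\"ahler manifolds and its applications}, Geom. Funct. Anal. 6 (1996), 601--611; arXiv:alg-geom/9511009.

\bibitem[V2]{V2} M. Verbitsky, {\em Hyperholomorphic sheaves and new examples of hyperk\"ahler manifolds}, in: D. Kaledin, M. Verbitsky, Hyperk\"ahler manifolds, International Press, 1999; arXiv:alg-geom/9712012.

\end{thebibliography}
\end{document}
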